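# A short proof of the invariance principle for nonlinear Fokker–Planck equations, with convergence to equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbu and Röckner proved that the ω-limit sets of a degenerate nonlinear Fokker–Planck flow on $\mathbb R^d$ are nonempty and compact, and that the flow acts on them by isometries. We give a short proof of a stronger statement: every orbit of probability densities converges in $L^1$ to an equilibrium. The proof rests on one test function in the resolvent equation. It does not need their balance condition $\mu_2\Delta\Phi\le b_0|\nabla\Phi|^2$. This matters, because we also show that no confining potential satisfies that condition.

## 1. Setting and results

Let $d\ge3$ and consider

$$u_t=\operatorname{div} j(u),\qquad j(u):=\nabla\beta(u)+b(u)u\,\nabla\Phi ,$$

on $\mathbb R^d$, under the following hypotheses.

* **(H1)** $\beta\in C^1(\mathbb R)$, $\beta(0)=0$, and $\beta'(r)>0$ for $r\neq0$. Moreover $\mu_1\min\{|r|^\nu,|r|\}\le|\beta(r)|\le\mu_2|r|$, where $\mu_1,\mu_2>0$ and $\nu>\frac{d-1}{d}$.
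* **(H2)** $\Phi\ge1$ is Lipschitz, $\Phi(x)\to\infty$ as $|x|\to\infty$, and $\Phi^{-m}\in L^1$ for some $m\ge2$.
* **(H3)** $b\in C^1(\mathbb R)$ is bounded, and $b\ge b_0>0$ on $[0,\infty)$.

Barbu and Röckner [1] also assume an integrability condition on $\Delta\Phi$, which we never use, and the *balance condition*

* **(H4)** $\nabla\Phi\in W^{1,1}_{\rm loc}$ and $\mu_2\Delta\Phi\le b_0|\nabla\Phi|^2$ a.e.

We write $|\cdot|_p$ for the $L^p$ norm and $\mathcal P$ for the set of probability densities. Put

$$\|u\|=\int\Phi|u|\,dx,\qquad b_1=|b|_\infty,\qquad L=|\nabla\Phi|_\infty,\qquad \kappa=\mu_2/b_0 .$$

### The flow

As in [1], let $A$ be an $m$-accretive operator in $L^1$ such that $Au=-\operatorname{div}j(u)$ in distributions, and whose resolvents $J_\lambda=(1+\lambda A)^{-1}$ satisfy

$$J_\lambda\mathcal P\subset\mathcal P,\qquad J_\lambda(\mathcal P\cap L^\infty)\subset L^\infty\qquad(0<\lambda<\lambda_0).\tag{1}$$

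Such an operator exists whenever $\Delta\Phi$ is locally integrable and bounded above [2, Lemmas 3.1 and 3.2]. Our proof applies to every such operator, however it is constructed.

Let $C=\overline{D(A)}$. The maps $J_\lambda$ are $L^1$-contractions, and $J_\lambda v\to v$ as $\lambda\to0$ for $v\in C$. By the Crandall–Liggett theorem [6], the $L^1$-limit

$$S(t)v=\lim_{\lambda\to0}J_\lambda^{\lceil t/\lambda\rceil}v\qquad(v\in C)\tag{2}$$

defines a strongly continuous contraction semigroup on $C$. It preserves $\mathcal P\cap C$. These are the only facts about the flow that we take as given.

Let $\omega(u_0)$ be the set of $L^1$-limits of $S(t_n)u_0$ along sequences $t_n\to\infty$. The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 3.1]). *Assume (H1)–(H4). Let $\eta>0$, $K=\{u\in\mathcal P\cap C:\|u\|\le\eta\}$ and $u_0\in K$. Then:*

1. *$\omega(u_0)$ is a nonempty compact subset of $K$.*
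2. *Each $S(t)$ is an isometric homeomorphism of $\omega(u_0)$ onto itself, and $\omega(u_0)=\overline{\{S(t)v:t\ge0\}}$ for every $v\in\omega(u_0)$.*
3. *If $a\in K$ is fixed by every $S(t)$, then $\omega(u_0)\subset\{y\in K:|y-a|_1=r\}$ for some $0\le r\le|u_0-a|_1$.*

In [1] the identity in item 2 is printed with $u_0$ in place of $v$. We read this as a misprint, but Section 5 covers the printed version too.

### Previous work

The proof in [1] regularizes the equation and passes to the limit in the resolvents. It then proves that $J_\lambda$ is compact on $K$, using Marcinkiewicz-space estimates for the Newtonian potential from [2] and a weighted estimate resting on (H4). Two theorems of Dafermos and Slemrod [7] finish the argument.

The later paper [4] gives the compactness step in detail, using elliptic duality and Calderón–Zygmund estimates, and proves convergence of time averages. It leaves open whether the flow always has a fixed point. For nondegenerate $\beta$, convergence to equilibrium in $L^1$ is obtained in [3], again under a balance condition. See also the monograph [5].

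### What is new

**Theorem 2.** *Assume (H1)–(H3). For every $u_0\in\mathcal P\cap C$, the limit $u_\infty=\lim_{t\to\infty}S(t)u_0$ exists in $L^1$. It belongs to $\mathcal P\cap C$, is fixed by every $S(t)$, and satisfies $j(u_\infty)=0$.*

Thus $\omega(u_0)$ is a single fixed point, and neither (H4) nor a moment condition on $u_0$ is needed. Theorem 1 follows in Section 4.

The simplification is that we never prove compactness of the resolvent. For a contraction semigroup it is enough to find *one* sequence of times along which the orbit tends to a fixed point. A single inequality, Lemma 3, gives both the sequence and the stationarity of its limit. We need no approximating equations, potential theory, singular integrals or abstract invariance principle. The only compactness theorems used are those of Rellich and Vitali.

Combining a Lyapunov functional with contractivity is a classical strategy for degenerate diffusions; see Bertsch and Hilhorst [8]. Convergence results for free-energy dissipating contraction semigroups with saturating mobility, where densities are bounded a priori, are in [9, 10]. The free energy below is the one in [3]. Our technical contribution is to derive its dissipation directly from the degenerate resolvent equation.

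## 2. The free energy inequality

For $u\in\mathcal P$, let $I(u)\in[0,\infty]$ be the total variation of the distribution $j(u)$:

$$I(u)=\sup\{\langle j(u),\xi\rangle:\ \xi\in C_c^\infty(\mathbb R^d;\mathbb R^d),\ |\xi|\le1\}.$$

The functions $\beta(r)$ and $b(r)r$ are continuous and bounded by a multiple of $|r|$. So each map $u\mapsto\langle j(u),\xi\rangle$ is bounded and $L^1$-continuous on $\mathcal P$, and $I$ is lower semicontinuous.

For $0\le\delta<1$ define the increasing functions

$$g_\delta(r)=\int_1^r\frac{\beta'(s)}{b(s)(s+\delta)}\,ds,\qquad g=g_0 .$$

If $0\le r\le1$ and $r+\delta>0$, integration by parts gives

$$-b_0\,g_\delta(r)\le\frac{\beta(1)}{1+\delta}+\int_r^1\frac{\beta(s)}{(s+\delta)^2}\,ds\le\mu_2\big(2-\log(r+\delta)\big).\tag{3}$$

The free energy of $v\in\mathcal P$ is

$$F(v)=\int_{\mathbb R^d}\int_0^{v(x)}h(x,s)\,ds\,dx,\qquad h(x,s)=g(s)+\Phi(x).$$

By (3), $g(s)\ge\kappa(\log s-2)$ for $s\le1$, while $g(s)\ge0$ for $s\ge1$. Hence, by (H2),

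$$N:=\int_{\mathbb R^d}\int_0^\infty\big(g(s)+\tfrac12\Phi(x)\big)^-ds\,dx\le\kappa e^2\int e^{-\Phi/(2\kappa)}dx<\infty .$$

So $h^-$ is integrable, $F$ is well defined with values in $(-\infty,\infty]$, and

$$F(v)\ge\tfrac12\|v\|-N.\tag{4}$$

Moreover, $F$ is finite on $\mathcal R=\{v\in\mathcal P\cap L^\infty:\|v\|<\infty\}$, which is dense in $\mathcal P$.

**Lemma 3.** *Let $f\in\mathcal R$, $0<\lambda<\lambda_0$ and $u=J_\lambda f$. Then $u\in\mathcal R$ and*

$$F(u)+\frac{\lambda}{2b_1}\,I(u)^2\le F(f).$$

*Proof.* Write $j=j(u)$. By (1), the functions $u$, $\beta(u)$ and $b(u)u$ lie in $L^2$. The equation $u-\lambda\operatorname{div}j=f$ then gives $\Delta\beta(u)\in H^{-1}$. Hence $\beta(u)\in H^1$, $j\in L^2$, and

$$\int(u-f)\varphi+\lambda\int j\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in H^1+\mathbb R.\tag{5}$$

Constants are allowed because $u$ and $f$ have the same mass.

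*The test function.* For $0<\delta<1$ put

$$k=\log(1/\delta),\qquad p=g_\delta(u)+\Phi,\qquad \Omega_\delta=\{p<k\},\qquad \varphi=\min\{p,k\}.$$

By (3), $g_\delta(u)\ge g_\delta(0)\ge-\kappa(k+2)$, so $\Omega_\delta\subset\{\Phi<k+\kappa(k+2)\}$. By (H2), $\Omega_\delta$ is bounded and has measure $O(k^m)$ as $\delta\to0$. Therefore

$$\varepsilon_\delta:=\delta\,|\Omega_\delta|\longrightarrow0 .$$

The function $g_\delta\circ\beta^{-1}$ is $C^1$ and Lipschitz on $[0,\infty)$, since its derivative at $\beta(r)$ is $1/(b(r)(r+\delta))$. Hence $p\in H^1_{\rm loc}$, and $\varphi$ is admissible in (5). The chain rule and Young's inequality give

$$j\cdot\nabla p=\frac{|j|^2+\delta\, b(u)\,j\cdot\nabla\Phi}{b(u)(u+\delta)}\ \ge\ \frac{|j|^2}{2b_1(u+\delta)}-\frac{\delta b_1L^2}{2}.$$

Integrate over $\Omega_\delta$ and apply the Cauchy–Schwarz inequality, noting that $\int_{\Omega_\delta}(u+\delta)\le1+\varepsilon_\delta$:

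$$\int j\cdot\nabla\varphi\ \ge\ \frac{1}{2b_1(1+\varepsilon_\delta)}\Big(\int_{\Omega_\delta}|j|\Big)^2-\frac{b_1L^2}{2}\,\varepsilon_\delta .$$

Define $F_\delta$ like $F$, with $h$ replaced by the bounded function $h_\delta(x,s)=\min\{g_\delta(s)+\Phi(x),k\}$. This function is nondecreasing in $s$, and $\varphi(x)=h_\delta(x,u(x))$. So $\int(u-f)\varphi\ge F_\delta(u)-F_\delta(f)$, and (5) yields

$$F_\delta(u)+\frac{\lambda}{2b_1(1+\varepsilon_\delta)}\Big(\int_{\Omega_\delta}|j|\Big)^2\le F_\delta(f)+\frac{\lambda b_1L^2}{2}\,\varepsilon_\delta .\tag{6}$$

*The limit $\delta\to0$.* For $s>0$, the number $g_\delta(s)$ lies between $0$ and $g(s)$ and tends to $g(s)$. Hence

$$h_\delta\to h,\qquad -h^-\le h_\delta\le g^++\Phi,\qquad \mathbf 1_{\Omega_\delta}\to1\ \text{ a.e.}$$

Apply Fatou's lemma on the left of (6). On the right, dominated convergence applies because $f\in\mathcal R$. This gives the inequality, and (4) then shows that $u\in\mathcal R$. ∎

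## 3. Proof of Theorem 2

In Steps 1–3 we take $v\in\mathcal R\cap C$ and write $u(t)=S(t)v$.

**Step 1: two bounds.** Put $u_\lambda(t)=J_\lambda^{\lceil t/\lambda\rceil}v$ and $E=F(v)+N$. Summing Lemma 3 along the iterates and using (4), we get $\|u_\lambda(t)\|\le2E$ and $\int_0^\infty I(u_\lambda(t))^2dt\le2b_1E$. By (2), lower semicontinuity and Fatou's lemma,

$$\sup_{t\ge0}\|u(t)\|\le2E,\qquad\int_0^\infty I(u(t))^2\,dt\le2b_1E.\tag{7}$$

**Step 2: a limit point.** By (7) there are times $t_n\to\infty$ such that $u_n=u(t_n)$ satisfies $I(u_n)\le1/n$. We have $|\beta(u_n)|_1\le\mu_2$, and the distribution

$$\nabla\beta(u_n)=j(u_n)-b(u_n)u_n\nabla\Phi$$

has total variation at most $1+b_1L$. So $\beta(u_n)$ is bounded in $BV(\mathbb R^d)$. By the Sobolev and Rellich theorems [11, Chapter 5], it is bounded in $L^{d/(d-1)}$ and has an a.e. convergent subsequence. Since $\beta^{-1}$ is continuous, $u_n$ converges a.e. along this subsequence to some function $v_\infty$.

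By the lower bound in (H1), $u_n$ is bounded in $L^q$, where $q=\min\{\nu,1\}\frac d{d-1}>1$. So the sequence is uniformly integrable. It is tight by (7). Vitali's theorem gives $u_n\to v_\infty$ in $L^1$. Thus $v_\infty\in\mathcal P\cap C$, and $I(v_\infty)=0$ by lower semicontinuity.

**Step 3: the limit point is fixed.** Let $\varphi\in C_c^\infty$. Summing the resolvent equations and letting $\lambda\to0$, by bounded convergence, gives

$$\int(u(t)-v)\varphi=-\int_0^t\langle j(u(s)),\nabla\varphi\rangle\,ds .$$

For each $\tau\ge0$ it follows from (7) that

$$\Big|\int(S(\tau)u_n-u_n)\varphi\Big|\le|\nabla\varphi|_\infty\sqrt\tau\,\Big(\int_{t_n}^\infty I(u(s))^2ds\Big)^{1/2}\longrightarrow0 .$$

Hence $S(\tau)v_\infty=v_\infty$. By contractivity, $|u(t)-v_\infty|_1\le|u_n-v_\infty|_1$ for $t\ge t_n$. So $u(t)\to v_\infty$ as $t\to\infty$.

**Step 4: general data.** Let $u_0\in\mathcal P\cap C$. For $f\in\mathcal R$ and $\lambda<\lambda_0$, the function $v=J_\lambda f$ lies in $\mathcal R\cap C$, and

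$$|v-u_0|_1\le|f-u_0|_1+|J_\lambda u_0-u_0|_1 .$$

The right side can be made arbitrarily small. By contractivity and Step 3,

$$\limsup_{s,t\to\infty}|S(t)u_0-S(s)u_0|_1\le2|u_0-v|_1 .$$

So $S(t)u_0$ converges to some $u_\infty\in\mathcal P\cap C$, which is fixed because each $S(\tau)$ is continuous. Finally, $|u_\infty-v_\infty|_1\le|u_0-v|_1$, so lower semicontinuity gives $I(u_\infty)=0$. ∎

## 4. Proof of Theorem 1

By Theorem 2, $\omega(u_0)=\{u_\infty\}$, where $u_\infty\in\mathcal P\cap C$ is a fixed point. This proves item 2. It proves item 3 with $r=|u_\infty-a|_1\le|u_0-a|_1$, and item 1, once we know that $\|u_\infty\|\le\eta$.

That bound follows from Fatou's lemma and the case $c=0$ of the next lemma. Estimates of this kind appear in [3]. Here it follows directly from (5).

**Lemma 4.** *Suppose that $\nabla\Phi\in W^{1,1}_{\rm loc}$ and $\mu_2\Delta\Phi\le b_0|\nabla\Phi|^2+c$ a.e., where $c\ge0$. Then $\|S(t)u_0\|\le\|u_0\|+ct$ for all $u_0\in\mathcal P\cap C$.*

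*Proof.* For $R>0$ let

$$\chi=(1-\Phi/R)^+,\qquad\varphi_R=\int_0^\Phi(1-z/R)^+dz .$$

Then $\varphi_R$ is constant outside a compact set, $\nabla\varphi_R=\chi\nabla\Phi\in W^{1,1}\cap L^\infty$, and $\Delta\varphi_R\le\chi\Delta\Phi$.

Let $f\in\mathcal R$ and $u=J_\lambda f$. Since $\beta(u)\in H^1\cap L^\infty$, we may integrate by parts in (5). Using $0\le\beta(u)\le\mu_2u$, we obtain

$$\int(u-f)\varphi_R\le\lambda\int\chi\,\big(\beta(u)\Delta\Phi-b_0u|\nabla\Phi|^2\big)\le\lambda c .$$

As $\varphi_R$ is bounded, the bound $\int(J_\lambda f-f)\varphi_R\le\lambda c$ extends by density to all $f\in\mathcal P$. Iterating and using (2) gives $\int\varphi_R\,S(t)u_0\le\|u_0\|+ct$. Now let $R\to\infty$, so that $\varphi_R\uparrow\Phi$. ∎

This completes the proof of Theorem 1.

## 5. The balance condition cannot hold

The following observation was not used above. It explains why a proof of compactness should avoid (H4).

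**Proposition 5.** *No function $\Phi$ satisfies both (H2) and (H4).*

*Proof.* Suppose that $\Phi$ does, and put $\psi=e^{-\Phi/\kappa}$. Then $\psi$ is positive and Lipschitz, and tends to $0$ at infinity. Also $\nabla\psi\in W^{1,1}_{\rm loc}$ and

$$\Delta\psi=\kappa^{-2}\psi\,\big(|\nabla\Phi|^2-\kappa\Delta\Phi\big)\ge0 .$$

The function $\zeta=(\psi-\frac12\max\psi)^+$ is Lipschitz, compactly supported and not identically zero. Therefore

$$0\le\int\zeta\,\Delta\psi=-\int|\nabla\zeta|^2<0,$$

a contradiction. ∎

So the hypotheses of [1, Theorem 3.1], read literally, are inconsistent. The printed statement, including the identity $\omega(u_0)=\overline{\{S(t)u_0:t\ge0\}}$, therefore holds vacuously.

Theorem 2 is not vacuous. For example, it applies to the degenerate equation with

$$\beta(r)=\frac{r|r|}{1+|r|},\qquad\Phi(x)=\sqrt{1+|x|^2},$$

and any $b$ satisfying (H3). Here $\Delta\Phi$ is bounded, so the flow exists by [2].

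Theorem 2 shows that, once (H4) is deleted, every conclusion of Theorem 1 holds with $K$ replaced by $\mathcal P\cap C$. The bound with the same constant $\eta$ cannot be kept, and neither can the misprinted identity. To see this, take $\beta(r)=r$, $b=1$ and the same $\Phi$. Then $C=L^1$ by [2, Theorem 2.2], and $j(u_\infty)=0$ forces $u_\infty=e^{-\Phi}/\int e^{-\Phi}$. Any $u_0\in\mathcal P$ supported close enough to the origin has $\|u_0\|<\|u_\infty\|$, and in particular $u_0\notin\omega(u_0)$.
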